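\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\All}{\mathsf{All}}
\newcommand{\DAll}{\mathsf{DAll}}
\newcommand{\RA}{\mathsf{RA}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\Pitwo}{\Pi_2^{\mathrm p}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cod}{\operatorname{cod}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\sort}{\operatorname{sort}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\ha}{\mathsf a}
\newcommand{\hb}{\mathsf b}
\newcommand{\Alg}{\mathfrak A}
\newcommand{\Tight}{\mathfrak T}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\down}{{\downarrow}}

\title{The Cost of Finite Axioms for the Calculus of Relations}
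\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether a union-free equation holds for all binary relations can be decided in polynomial time. We prove that deciding whether it follows from the axioms of allegories is $\NP$-complete, and that the corresponding problem for distributive allegories is $\Pitwo$-complete. The same bounds hold for derivability from Tarski's axioms. Both lower bounds survive the addition of any finite set of sound first-order axioms.
\end{abstract}

\section{Introduction}

The calculus of relations replaces reasoning about points by reasoning about operations such as composition, intersection and converse. Tarski~\cite{Tarski} gave it a finite list of axioms, whose models are the \emph{relation algebras}. Freyd and Scedrov~\cite{FS} later isolated a core that involves neither union nor complement, and called its models \emph{allegories}. Restoring union gives \emph{distributive allegories}.

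An equation of the calculus raises two questions. Is it \emph{valid}, that is, true of all binary relations? And is it \emph{derivable} from the axioms? With complement, both are undecidable~\cite{TG}. Without complement, validity is well understood. A union-free term $u$ describes a finite graph, and $u\le v$ is valid exactly when $v$, evaluated in that graph, relates its source to its target~\cite{FS,AB}. This takes polynomial time. With unions, validity is in $\mathrm{coNP}$.

Derivability is a different problem, because no finite list of sound axioms yields all the valid union-free equations~\cite{FS,HM}. It is the problem to solve when a law is needed in every allegory, or in every relation algebra. Following earlier work of Guti\'errez~\cite{Gut}, Pous and Vignudelli~\cite{PV} proved that the equational theory of allegories is decidable. Their characterisation, by sequences of homomorphisms between graphs of treewidth at most two, places it in $\NP$. Homomorphisms between such graphs can be found in polynomial time, so a polynomial algorithm remained conceivable. To our knowledge, the exact complexity has been open since then.

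In this paper we determine it, together with the complexity of the theory of distributive allegories. We also show that adding finitely many axioms never makes either problem easier.

\begin{center}
\begin{tabular}{lccc}
\toprule
 & & derivable in (distributive) & derivable in any\\
equations & valid & allegories, or in relation algebras & finite sound extension\\
\midrule
union-free & in $\mathrm P$ & $\NP$-complete & $\NP$-hard\\
positive & in $\mathrm{coNP}$ & $\Pitwo$-complete & $\Pitwo$-hard\\
\bottomrule
\end{tabular}
\end{center}

The last column is our main result, Theorem~\ref{thm:lower}. The extra axioms may be arbitrary first-order sentences and may mention complement. The $\NP$-hardness already holds for inequations with a fixed left-hand side. Theorem~\ref{thm:exact} gives the middle column, in which the $\NP$ upper bound for allegories comes from~\cite{PV}.

\paragraph{Structure of the paper.}
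Section~\ref{sec:example} presents the idea on an example. Section~\ref{sec:prelim} fixes the axioms and states the two theorems. In Section~\ref{sec:reduction} we translate Boolean formulas into inequations and derive those that come from true instances. In Section~\ref{sec:models} we build algebras that refute the others, and prove Theorem~\ref{thm:lower}. Section~\ref{sec:upper} supplies the upper bounds. It relies on the characterisation of~\cite{PV}, of which Appendix~\ref{app} contains a proof.

\section{Leading example: walking between witnesses}\label{sec:example}

This section is informal, and no proof depends on it. We write composition by juxtaposition, in diagrammatic order, and converse as $(-)^\circ$. Take letters $a_c,b_c$ for $c=0,\dots,g-1$, and put $\delta_{c,d}=a_ca_d^\circ\cap b_cb_d^\circ$. Consider the two inequations
\begin{align}
\textstyle\bigcap_c a_c^\circ b_c&\le a_0^\circ\,(\delta_{0,1}\delta_{1,2}\cdots\delta_{g-1,0})\,b_0,\label{eq:open}\\
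\textstyle\bigcap_c a_c^\circ b_c&\le a_0^\circ\,(\delta_{0,1}\delta_{1,2}\cdots\delta_{g-1,0}\cap1)\,b_0.\label{eq:closed}
\end{align}
Both are valid. If $(x,y)$ belongs to the left-hand side, there are witnesses $z_c$ with $(z_c,x)\in a_c$ and $(z_c,y)\in b_c$. Then $(z_c,z_d)\in\delta_{c,d}$ for all $c,d$, so we can walk from $z_0$ through all the witnesses and back to $z_0$.

The axioms of allegories derive~\eqref{eq:open} one step at a time. Inequation~\eqref{eq:closed} says in addition that the walk ends at the very witness where it began. Laws of this kind go back to Lyndon~\cite{Lyndon} and to Freyd and Scedrov~\cite{FS}, and they escape any fixed finite set of axioms once $g$ is large. The axioms behave as if a long walk took place in the universal cover of the cycle.

Now arrange the witnesses in a figure of eight with two long loops. A walk that goes $n$ times round a loop spells a word of $n$ bits. In the universal cover, two such walks end at the same point only if they spell the same word. For each clause of a Boolean formula we will write a term whose walks spell the assignments satisfying that clause, and then intersect these terms. With actual relations, each clause may use its own assignment. A derivation has to use one assignment for all of them.

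\section{Allegories and relation algebras}\label{sec:prelim}

\emph{Positive terms} are given by the following grammar, where $r$ ranges over letters:
\[
u::=r\mid 1\mid\top\mid uu\mid u\cap u\mid u^\circ\mid\bot\mid u\cup u.
\]
A positive term is \emph{union-free} if it contains neither $\cup$ nor $\bot$. We write $u\le v$ for $u\cap v=u$. Since an equation amounts to two inequations, we only consider inequations.

\begin{definition}
The set $\All$ of axioms of (one-object) \emph{allegories} says that composition and $1$ form a monoid, that $\cap$ is a semilattice operation, and that
\begin{gather*}
x^{\circ\circ}=x,\qquad (xy)^\circ=y^\circ x^\circ,\qquad (x\cap y)^\circ=x^\circ\cap y^\circ,\\
x(y\cap z)\le xy\cap xz,\qquad xy\cap z\le(x\cap zy^\circ)y.
\end{gather*}
The set $\DAll$ of axioms of \emph{distributive allegories} adds that $\cup$ is the join, that $\bot$ is the least element, and that intersection and composition preserve finite joins in each argument. Adding $x\le\top$ gives $\All^\top$ and $\DAll^\top$.

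The set $\RA$ of axioms of \emph{relation algebras} describes Boolean algebras with a monoid structure and an involution $(-)^\circ$ reversing composition, such that composition and converse preserve finite joins, and $xy\cap z=\bot$ holds if and only if $x^\circ z\cap y=\bot$.
\end{definition}

The set $\RA$ is equivalent to Tarski's equations and entails $\DAll^\top$; see~\cite{HH}. The last axiom of $\All$ is the \emph{modular law}. We use the same name for its mirror image $xy\cap z\le x(y\cap x^\circ z)$.

We need a few standard facts about allegories~\cite[\S2.1]{FS}. All operations are monotone. Every $e\le1$ satisfies $e^\circ=e=ee$. The \emph{domain} $\dom x=1\cap xx^\circ$ is the least $e\le1$ with $x\le ex$. Hence, with $\cod x=\dom(x^\circ)$,
\begin{equation}\label{eq:dom}
x=(\dom x)\,x=x\,(\cod x),\qquad \dom(xy)\le\dom x,\qquad\cod(xy)\le\cod y.
\end{equation}

An \emph{algebra of relations} is a subalgebra of some $\mathcal P(X\times X)$, with the usual operations. A set $\Phi$ of first-order sentences in the signature of $\RA$ is \emph{sound} if it holds in every algebra of relations. We write $\Phi\vdash u\le v$ if $u\le v$ holds in every model of $\Phi$ under every valuation of the letters. Hardness always refers to polynomial-time many-one reductions.

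\begin{theorem}\label{thm:lower}
Let $\Phi$ be a finite sound set of first-order sentences.
\begin{enumerate}
\item If $\Phi$ entails $\All$, there is a union-free term $k$ such that deciding $\Phi\vdash k\le u$, for union-free $u$, is $\NP$-hard.
\item If $\Phi$ entails $\DAll$, then deciding $\Phi\vdash u\le v$, for positive $u$ and $v$, is $\Pitwo$-hard.
\end{enumerate}
Both statements hold for terms without the constants $1$, $\top$ and $\bot$.
\end{theorem}

\begin{theorem}\label{thm:exact}
The equational theories of $\All$ and $\All^\top$, and the union-free equational theory of $\RA$, are $\NP$-complete. The equational theories of $\DAll$ and $\DAll^\top$, and the positive equational theory of $\RA$, are $\Pitwo$-complete.
\end{theorem}

\section{Formulas as inequations}\label{sec:reduction}

Fix an integer $g\ge3$. It will depend on $\Phi$ only. Let $C=\{o\}\cup(\{0,1\}\times\{1,\dots,g-1\})$ be a set of \emph{colours}, and let $\Gamma\subseteq C\times C$ consist of the arcs of the two directed cycles
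\[
o\to(\varepsilon,1)\to(\varepsilon,2)\to\dots\to(\varepsilon,g-1)\to o\qquad(\varepsilon=0,1).
\]
Every directed walk from $o$ to $o$ has length $ng$ for some $n$. It \emph{spells} the word $\beta\in\{0,1\}^n$ that lists the cycles it goes round.

\subsection{Clauses as walks}

A \emph{clause} on $n\ge1$ variables is a set $K\subseteq\{1,\dots,n\}\times\{0,1\}$ with at most three elements. An assignment $\beta\in\{0,1\}^n$ \emph{satisfies} $K$ if $(i,\beta_i)\in K$ for some $i$. A \emph{formula} is a nonempty set of clauses. For $1\le j\le ng+1$, put
\[
R^K_j=\Gamma\cup\bigl\{\bigl((\varepsilon,1),(\varepsilon,1)\bigr)\bigm| (i,\varepsilon)\in K,\ j=(i-1)g+2\bigr\}.
\]
A \emph{$K$-walk} is a sequence $o=c_0,c_1,\dots,c_{ng+1}=o$ with $(c_{j-1},c_j)\in R^K_j$ for all $j$. A step with $c_{j-1}=c_j$ is a \emph{pause}. Deleting the pauses leaves a directed walk, so a $K$-walk also spells a word.

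\begin{lemma}\label{lem:walks}
The words spelled by $K$-walks are exactly the assignments that satisfy $K$. Every $K$-walk has exactly one pause, which is not its first step.
\end{lemma}
\begin{proof}
The number of pauses is at most $3$ and is congruent to $1$ modulo $g$, so it is $1$. The walk therefore spells some $\beta\in\{0,1\}^n$. Its pause is step $(i-1)g+2$ for some $i$, and takes place at $c_{(i-1)g+1}=(\beta_i,1)$. Thus $(i,\beta_i)\in K$. Conversely, if $(i,\beta_i)\in K$, insert a pause after step $(i-1)g+1$ of the directed walk that spells $\beta$.
\end{proof}

\subsection{Walks as terms}

Take a letter $r_{S,T}$ for each pair of subsets $S,T\subseteq C$. For $c,d\in C$ and $R\subseteq C\times C$, define
\begin{gather*}
a_c=\bigcap_{S,T:\ c\in S}r_{S,T},\qquad b_c=\bigcap_{S,T:\ c\in T}r_{S,T},\qquad
k=\bigcap_{c\in C}a_c^\circ b_c,\qquad \delta_{c,d}=a_ca_d^\circ\cap b_cb_d^\circ,\\
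m(R)=r_{C,\emptyset}\,r_{C,\emptyset}^\circ\ \cap\ r_{\emptyset,C}\,r_{\emptyset,C}^\circ\ \cap
\bigcap_{(c,d)\notin R}r_{C\setminus\{c\},C}\;r_{C,C\setminus\{d\}}^\circ.
\end{gather*}
Abbreviate $r_\ha=r_{\{o\},\emptyset}$ and $r_\hb=r_{\emptyset,\{o\}}$, so that $a_o\le r_\ha$ and $b_o\le r_\hb$. For a clause $K$ and a formula $\varphi$, put
\[
w_K=m(R^K_1)\,m(R^K_2)\cdots m(R^K_{ng+1}),\qquad
u_\varphi=r_\ha^\circ\Bigl(\bigcap_{K\in\varphi}w_K\Bigr)r_\hb.
\]

We also encode sentences $\psi$ of the form $\forall\alpha\in\{0,1\}^l\ \exists\beta\in\{0,1\}^n\ \theta$, where $l,n\ge1$ and $\theta$ is a nonempty conjunction of clauses with at most three literals. Deciding their truth is $\Pitwo$-complete~\cite{Stock}. Write each clause of $\theta$ as a pair $(J,K)$, where $J$ contains its literals on $\alpha$ and $K$ its literals on $\beta$. With new letters $q_{i,\varepsilon}$, put
\begin{gather*}
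k_\psi=k\cap\bigcap_{i=1}^{l}(q_{i,0}\cup q_{i,1}),\qquad
u_\psi=r_\ha^\circ\Bigl(\bigcap_{(J,K)\in\theta}w_{J,K}\Bigr)r_\hb,\\
w_{J,K}=w_K\cup\bigcup_{(i,\varepsilon)\in J}r_\ha\,q_{i,\varepsilon}\,r_\hb^\circ\,m(\Gamma)^{ng}.
\end{gather*}
Empty unions and intersections are omitted. As $g$ is fixed, all these terms are computable in polynomial time.

\subsection{Deriving the true instances}

\begin{lemma}\label{lem:steps}
Fix a valuation in an allegory and an element $e\le k$, and put $\hat b_c=b_c\cap a_ce$. For all $c,d\in C$:
\begin{enumerate}
\item $e\le a_c^\circ\hat b_c$;
\item $\hat b_c\le\delta_{c,d}\,\hat b_d$;
\item $\delta_{c,d}\le\delta_{c,d}\,\delta_{d,d}$;
\item $\delta_{c,d}\le m(R)$ whenever $(c,d)\in R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By the modular law, $e=a_c^\circ b_c\cap e\le a_c^\circ(b_c\cap a_ce)$.

(2) By (1), $\hat b_c\le a_ce\le a_ca_d^\circ\hat b_d$. The modular law then gives $\hat b_c\le(a_ca_d^\circ\cap\hat b_c\hat b_d^\circ)\hat b_d\le\delta_{c,d}\hat b_d$.

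(3) By~\eqref{eq:dom}, $\cod\delta_{c,d}\le\dom a_d\cap\dom b_d\le\delta_{d,d}$ and $\delta_{c,d}=\delta_{c,d}\cod\delta_{c,d}$.

(4) The first two conjuncts of $m(R)$ lie above $a_ca_d^\circ$ and $b_cb_d^\circ$ respectively. Let $(c',d')\notin R$. If $c\ne c'$, the conjunct indexed by $(c',d')$ lies above $a_ca_d^\circ$. Otherwise $d\ne d'$, and it lies above $b_cb_d^\circ$.
\end{proof}

\begin{proposition}\label{prop:yes}
If $\varphi$ is satisfiable, then $\All\vdash k\le u_\varphi$. If $\psi$ is true, then $\DAll\vdash k_\psi\le u_\psi$.
\end{proposition}
\begin{proof}
Let $e\le k$ and $\beta\in\{0,1\}^n$, and let $c_0,\dots,c_{ng}$ be the directed walk that spells $\beta$. With $\hat b_c$ as in Lemma~\ref{lem:steps}, put
\[
D=(\dom\hat b_o)\,\delta_{c_0,c_1}\cdots\delta_{c_{ng-1},c_{ng}}.
\]
Iterating Lemma~\ref{lem:steps}(2) and using~\eqref{eq:dom} gives $\hat b_o\le D\hat b_o$. By Lemma~\ref{lem:steps}(1),
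\begin{equation}\label{eq:D}
e\le a_o^\circ D\,\hat b_o\le r_\ha^\circ D\,r_\hb.
\end{equation}
If $\beta$ satisfies a clause $K$, then $D\le w_K$. Indeed, Lemma~\ref{lem:steps}(3) inserts the pause provided by Lemma~\ref{lem:walks}, and Lemma~\ref{lem:steps}(4) then applies to each step. Taking $e=k$ and an assignment $\beta$ that satisfies $\varphi$ proves the first claim.

In a distributive allegory, $k_\psi$ is the join of the elements $e_\alpha=k\cap\bigcap_iq_{i,\alpha_i}$ for $\alpha\in\{0,1\}^l$. Fix $\alpha$, take $e=e_\alpha$, and choose $\beta$ such that $(\alpha,\beta)$ satisfies $\theta$. Let $(J,K)\in\theta$. If $\beta$ satisfies $K$, then $D\le w_K$. Otherwise $(i,\alpha_i)\in J$ for some $i$, and
\[
\dom\hat b_o\le\hat b_o\hat b_o^\circ\le a_o\,e\,b_o^\circ\le r_\ha\,q_{i,\alpha_i}\,r_\hb^\circ,
\]
so that $D\le r_\ha q_{i,\alpha_i}r_\hb^\circ m(\Gamma)^{ng}$. In both cases $D\le w_{J,K}$. Now~\eqref{eq:D} gives $e_\alpha\le u_\psi$.
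\end{proof}

\section{Algebras that remember walks}\label{sec:models}

A \emph{voltage graph}~\cite{Gross} $\mathcal G=(C,\Gamma,\mathbb G,\omega)$ consists here of a set $C$ of at least three colours, an irreflexive relation $\Gamma$ on $C$, a group $\mathbb G$ and a map $\omega\colon\Gamma\to\mathbb G$. A triple $(c,\gamma,d)\in C\times\mathbb G\times C$ is \emph{good} if
\[
c=d\Rightarrow\gamma=1,\qquad (c,d)\in\Gamma\Rightarrow\gamma=\omega(c,d),\qquad (d,c)\in\Gamma\Rightarrow\gamma=\omega(d,c)^{-1}.
\]
In that case $(d,\gamma^{-1},c)$ is good too. We call $\mathcal G$ \emph{balanced} if there is a map $\sigma\colon C\to\mathbb G$ such that $(c,\sigma(c)^{-1}\sigma(d),d)$ is good for all $c,d$.

Let $\mathcal G_g$ be the figure of eight of Section~\ref{sec:reduction}, with $\mathbb G$ the free group on $f_0,f_1$. The arc $o\to(\varepsilon,1)$ has voltage $f_\varepsilon$, and all other arcs have voltage $1$.

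\subsection{Networks and atoms}

\begin{definition}
A \emph{network} over $\mathcal G$ is a set of points, each with a sort in $C\sqcup\{\ha,\hb\}$. Points with a sort in $C$ are \emph{coloured}, and the others are \emph{hubs}. Each pair of distinct points $x,y$ carries a label.
\begin{itemize}
\item If both are coloured, the label consists of a \emph{voltage} $\gamma(x,y)\in\mathbb G$ and a \emph{guard} in $\{\ha,\hb\}$.
\item If exactly one is coloured, the label says whether or not they are \emph{linked}.
\item If they are hubs of different sorts, the label is a set $S\subseteq C$ with $|S|\le2$ or $S=C$.
\item If they are hubs of the same sort, there is only one possible label.
\end{itemize}
The pair $(y,x)$ has the same label as $(x,y)$, except that $\gamma(y,x)=\gamma(x,y)^{-1}$. We set $\gamma(x,x)=1$, and call a pair of coloured points \emph{good} if $(\sort x,\gamma(x,y),\sort y)$ is good. We require the following.
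\begin{itemize}
\item[(N1)] $\gamma(x,y)\gamma(y,z)=\gamma(x,z)$ for all coloured $x,y,z$.
\item[(N2)] If two distinct coloured points are both linked to a hub whose sort is their guard, then they form a good pair.
\item[(N3)] If a coloured point is linked to two hubs of different sorts, then its colour belongs to the label of these hubs.
\end{itemize}
\end{definition}

The \emph{type} $\tp(x,y)$ consists of the sort of $x$, the label of $(x,y)$ and the sort of $y$, with a special label when $x=y$. An \emph{atom} is a type that occurs in some network. The types $\tp(x,x)$ are the \emph{identity atoms}, and the converse of $\tp(x,y)$ is $\tp(y,x)$. A triple of atoms is \emph{consistent} if it equals $(\tp(x,z),\tp(z,y),\tp(x,y))$ for some points $x,y,z$, not necessarily distinct, of some network.

Let $\Alg(\mathcal G)$ be the Boolean algebra of all sets of atoms. Its element $1$ is the set of identity atoms, converse is taken elementwise, and
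\[
XY=\{\tau_3\mid(\tau_1,\tau_2,\tau_3)\text{ is consistent for some }\tau_1\in X,\ \tau_2\in Y\}.
\]
We do not assume that $\Alg(\mathcal G)$ satisfies $\RA$. Products may be bracketed in any fixed way below.

\begin{proposition}\label{prop:no}
If $\varphi$ is unsatisfiable, then $k\le u_\varphi$ fails in $\Alg(\mathcal G_g)$. If $\psi$ is false, then $k_\psi\le u_\psi$ fails in $\Alg(\mathcal G_g)$.
\end{proposition}
\begin{proof}
Consider the valuation
\[
\sem{r_{S,T}}=\{(c,\text{linked},\ha)\mid c\in S\}\cup\{(c,\text{linked},\hb)\mid c\in T\}.
\]
Two hubs of different sorts with label $C$, together with a point of colour $c$ linked to both, form a network. Hence $(\ha,C,\hb)\in\sem{k}$. We show that $\sem{u_\varphi}=\emptyset$ when $\varphi$ is unsatisfiable.

Let $\tau\in\sem{m(R)}$. Its two sorts are colours, say $c$ and $d$. We have $(c,d)\in R$, because $\tau\notin\sem{r_{C\setminus\{c\},C}\,r_{C,C\setminus\{d\}}^\circ}$: the first factor rules out a middle point of sort $\ha$, and the second rules out one of sort $\hb$. Moreover $\tau$ is good. This is clear if $\tau$ is an identity atom. Otherwise, by the first two conjuncts of $m(R)$, the atom $\tau$ occurs with both its points linked to a hub of sort $\ha$, and also with both linked to a hub of sort $\hb$. One of these sorts is its guard, so (N2) applies.

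Thus an atom of $\sem{m(R^K_j)}$ lies either over an arc, whose voltage it carries, or over a permitted pause, with voltage $1$. By (N1) and Lemma~\ref{lem:walks}, an atom of $\sem{w_K}$ from sort $o$ to sort $o$ has voltage $f_{\beta_1}\cdots f_{\beta_n}$ for some $\beta$ that satisfies $K$. If $\sem{u_\varphi}\neq\emptyset$, then a single atom from $o$ to $o$ lies in $\sem{w_K}$ for all $K\in\varphi$. Since $\mathbb G$ is free, its voltage determines $\beta$. This $\beta$ satisfies $\varphi$.

Now let $\psi$ be false, and fix $\alpha$ for which no $\beta$ satisfies $\theta$. Send $q_{i,\alpha_i}$ to the set of all atoms and $q_{i,1-\alpha_i}$ to $\emptyset$. Then $\sem{k_\psi}=\sem{k}\ne\emptyset$. Whenever $\alpha$ does not satisfy $J$, we have $\sem{w_{J,K}}=\sem{w_K}$. The corresponding clauses $K$ form an unsatisfiable formula $\varphi$, and $\sem{u_\psi}\subseteq\sem{u_\varphi}=\emptyset$.
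\end{proof}

\subsection{Balanced graphs give algebras of relations}

\begin{proposition}\label{prop:rep}
If $\mathcal G$ is balanced, then $\Alg(\mathcal G)$ is isomorphic to an algebra of relations.
\end{proposition}
\begin{proof}
Fix $\sigma$ as in the definition of balance. A \emph{witness} of two hubs of different sorts is a point linked to both. By (N2), any two witnesses of the same two hubs form a good pair. Call a network \emph{tame} if
\[
\gamma(w,w')=\sigma(\sort w)^{-1}\sigma(\sort w')
\]
whenever $w$ and $w'$ are witnesses of two hubs with label $C$.

\medskip\noindent
\emph{Claim.} Let $x,y$ be points of a tame network $N$, and let $(\tau_1,\tau_2,\tp(x,y))$ be consistent. Then some tame network extending $N$ has a point $z$ with $\tp(x,z)=\tau_1$ and $\tp(z,y)=\tau_2$.

\medskip
If $\tau_1$ or $\tau_2$ is an identity atom, take $z=x$ or $z=y$. Otherwise add a new point $z$, and let $\tau_1,\tau_2$ prescribe its sort and its labels with $x$ and $y$. We call $x$ and $y$ the \emph{parents}. By consistency, (N1)--(N3) hold on $\{x,y,z\}$. It remains to label $(z,w)$ for each $w\in N\setminus\{x,y\}$. We never link $z$ to such a point.

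\smallskip
\emph{Case 1: $z$ is a hub.} The only choice arises when $w$ is a hub of the other sort. We label $(z,w)$ by the set of colours of the parents that are linked to both $z$ and $w$. It has at most two elements, and this choice ensures (N3). There is no new instance of (N1), and any new instance of (N2) lies within $\{x,y,z\}$. A new pair of hubs with label $C$ consists of $z$ and a parent. It has at most one witness, namely the other parent, so the network stays tame.

\smallskip
\emph{Case 2: $z$ has a colour $c$.} By (N1), there is a map $\pi$ from the coloured points of $N$ to $\mathbb G$ with $\gamma(w,w')=\pi(w)^{-1}\pi(w')$. We extend it to $z$ as follows.
\begin{enumerate}
\item[(a)] If a parent $p$ is coloured, put $\pi(z)=\pi(p)\gamma(p,z)$. If both parents are coloured, the two values agree by (N1) on $\{x,y,z\}$.
\item[(b)] Suppose that the parents are hubs of different sorts, both linked to $z$, and that they have a witness $w_0\in N$. Let $S$ be their label, so that $c\in S$. If $|S|\le2$ and they have a witness $w_1\in N$ of colour $c$, put $\pi(z)=\pi(w_1)$. Otherwise put $\pi(z)=\pi(w_0)\,\sigma(\sort w_0)^{-1}\sigma(c)$.
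\item[(c)] In all other cases put $\pi(z)=1$.
\end{enumerate}
Set $\gamma(w,z)=\pi(w)^{-1}\pi(z)$ for every coloured $w\in N$. This agrees with the prescribed labels and ensures (N1).

In case (b), $(w,z)$ is good for every witness $w\in N$ of the parents. If $w_1$ was used, this holds because $(w,w_1)$ is good. Otherwise we have $\gamma(w,z)=\sigma(\sort w)^{-1}\sigma(c)$. For $S=C$, this follows from the tameness of $N$. For $|S|\le2$, all witnesses in $N$ have the one colour in $S\setminus\{c\}$, so by goodness they have the same value of $\pi$ as $w_0$. The parents are the only pair of hubs that can gain a witness, so tameness and (N3) are preserved.

Finally we choose the guard of $(z,w)$ for each coloured $w\notin\{x,y\}$. If, for one of the two sorts, no hub of that sort is linked to both $z$ and $w$, we take that sort. Otherwise $z$ and $w$ are both witnesses of the parents. We are then in case (b), the pair is good, and either guard will do. This ensures (N2) and proves the claim.

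\medskip
Tame networks are closed under unions of chains. Starting from one point, apply the claim by transfinite recursion to all pairs of points and all consistent triples, and repeat this countably many times. We obtain a network $X$ that contains a suitable $z$ for every instance of the claim. Every atom occurs in $X$: a triple of the form $(\tau,\tau^\circ,\tp(x,x))$ first yields a point of any given sort, and then a pair of any given type. Hence $Y\mapsto\{(x,y)\mid\tp(x,y)\in Y\}$ is an injective Boolean homomorphism $\Alg(\mathcal G)\to\mathcal P(X\times X)$. It preserves $1$ and converse by definition. It preserves composition because the triangles of $X$ are consistent, and because of the choice of $X$.
\end{proof}

\subsection{Long cycles escape finite sets of axioms}

\begin{proposition}\label{prop:ultra}
For every finite sound $\Phi$ there is $g\ge3$ such that $\Alg(\mathcal G_g)$ satisfies $\Phi$.
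\end{proposition}
\begin{proof}
Let $U$ be a nonprincipal ultrafilter on $\{3,4,\dots\}$, and let $\mathcal G^*=\prod_g\mathcal G_g/U$. The graph $\mathcal G_g$ has no opposite arcs, and its shortest undirected cycle has length $g$. By \L o\'s's theorem, $\mathcal G^*$ is an oriented forest. Put $\sigma=1$ at one vertex of each component, and extend $\sigma$ along the unique paths so that $\sigma(d)=\sigma(c)\omega(c,d)$ for every arc $(c,d)$. This shows that $\mathcal G^*$ is balanced.

An atom is described by at most four colours, at most one group element and one of finitely many tags. Equality of atoms, identity, converse and consistency concern at most three points. They are therefore defined by first-order formulas that do not depend on the voltage graph. So the atoms of $\mathcal G^*$, with this structure, form the ultraproduct of the atoms of the $\mathcal G_g$. Consider the map
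\[
\textstyle\prod_g\Alg(\mathcal G_g)/U\longrightarrow\Alg(\mathcal G^*),\qquad
[X_g]\longmapsto\bigl\{[\tau_g]\bigm|\{g\mid\tau_g\in X_g\}\in U\bigr\}.
\]
It preserves the Boolean operations, $1$ and converse. Choosing atoms coordinatewise shows that it preserves composition and sends nonzero elements to nonempty sets. It is thus an embedding.

By Proposition~\ref{prop:rep}, the ultraproduct of the $\Alg(\mathcal G_g)$ is isomorphic to an algebra of relations, so it satisfies $\Phi$. Since $\Phi$ is finite, some factor satisfies $\Phi$ too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $g$ from Proposition~\ref{prop:ultra}, and use the terms of Section~\ref{sec:reduction} for this $g$. If $\Phi$ entails $\All$, then Propositions~\ref{prop:yes} and~\ref{prop:no} show that $\Phi\vdash k\le u_\varphi$ if and only if $\varphi$ is satisfiable. If $\Phi$ entails $\DAll$, they show that $\Phi\vdash k_\psi\le u_\psi$ if and only if $\psi$ is true.
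\end{proof}

\begin{remark}
If $\varphi$ has no empty clause, then $k\le u_\varphi$ is valid, whether or not $\varphi$ is satisfiable. Choose witnesses $z_c$ as in Section~\ref{sec:example}; any $K$-walk then shows that $(z_o,z_o)\in w_K$. So derivability stays $\NP$-hard even when the input is known to be a true law of binary relations.
\end{remark}

\section{Matching upper bounds}\label{sec:upper}

\subsection{Terms as graphs}

A \emph{graph} $G$ has a finite set of vertices, a set of directed edges labelled by letters, a source $s$ and a target $t$. The \emph{composite} $GH$ glues the target of $G$ to the source of $H$. The \emph{intersection} $G\cap H$ glues the two sources together and the two targets together. The \emph{converse} exchanges source and target. The graph of a letter is one edge from $s$ to $t$, the graph of $\top$ consists of two isolated vertices $s,t$, and the graph of $1$ is a single vertex. This defines a graph $G(u)$ for every union-free term $u$.

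The \emph{skeleton} $\sk G$ is the underlying simple graph of $G$, with the edge $st$ added if $s\ne t$. We call $G$ \emph{narrow} if $\sk G$ has no $K_4$ minor. Homomorphisms preserve labelled edges, source and target. A map is \emph{elementary} if it is injective or identifies exactly one pair of vertices. We write $G\rightsquigarrow H$ if a finite sequence of elementary homomorphisms between narrow graphs leads from $G$ to $H$.

\begin{theorem}[Pous and Vignudelli~\cite{PV}]\label{thm:PV}
For union-free terms, $\All^\top\vdash u\le v$ if and only if $G(v)\rightsquigarrow G(u)$.
\end{theorem}

This condition is in $\NP$. Replace each intermediate graph by the image of $G(v)$ in it, which is still narrow, and drop the steps that have become isomorphisms. What remains is a sequence of identifications, fewer than the number of vertices of $G(v)$, followed by an injective homomorphism. Narrowness can be tested in polynomial time.

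\subsection{Allegories inside relation algebras}

The next construction adapts Maddux's embedding of modular lattices into relation algebras~\cite{Maddux}. A triple $(p,q,r)$ of elements of an allegory $A$ is \emph{tight} if
\[
r\le pq,\qquad p\le rq^\circ,\qquad q\le p^\circ r.
\]
We picture it as a triangle $xyz$ with $p$ on $xy$, $q$ on $yz$ and $r$ on $xz$. Reversing a side replaces its label by the converse.

\begin{lemma}\label{lem:tight}
In every allegory the following hold.
\begin{enumerate}
\item Tightness is invariant under permutations of the vertices of the triangle. If $(p,q,r)$ is tight, then $\dom p=\dom r$, $\cod p=\dom q$ and $\cod q=\cod r$.
\item If $r\le ab$, then $(p,q,r)$ is tight for some $p\le a$ and $q\le b$.
\item For $e\le1$, the triple $(e,q,r)$ is tight if and only if $q=r$ and $e=\dom q$.
\item If $\cod p=\dom q$, then $(p,q,pq)$ is tight.
\item If $(p,q,r)$ and $(r,s,t)$ are tight, then $(q,s,w)$ and $(p,w,t)$ are tight for some $w$.
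\end{enumerate}
\end{lemma}
\begin{proof}
(1) The triples $(p,q,r)$, $(p^\circ,r,q)$ and $(r,q^\circ,p)$ impose the same three inequalities, up to converse. The equalities follow from~\eqref{eq:dom}.

(3) Tightness gives $r\le eq\le q\le er\le r$. Then $q\le eq$ gives $\dom q\le e$, and $e\le qq^\circ$ gives $e\le\dom q$. The converse follows from~\eqref{eq:dom}.

(4) We have $p=p\dom q\le pqq^\circ$ and $q=(\cod p)q\le p^\circ pq$.

For the other items, we first show:
\begin{equation}\label{eq:tighten}
\text{if } r\le pb\text{ and }p\le rb^\circ,\text{ then }(p,\ b\cap p^\circ r,\ r)\text{ is tight.}
\end{equation}
Indeed, the modular law gives $r\le p(b\cap p^\circ r)$ and $p\le r(b^\circ\cap r^\circ p)$.

(2) Put $p=a\cap rb^\circ$. The modular law gives $r\le pb$, so~\eqref{eq:tighten} applies.

(5) Put $w=qs\cap p^\circ t$. We have $t\le rs\le p(qs)$ and $p\le rq^\circ\le t(qs)^\circ$, so $(p,w,t)$ is tight by~\eqref{eq:tighten}. We also have $s\le r^\circ t\le q^\circ(p^\circ t)$ and $q^\circ\le r^\circ p\le s(p^\circ t)^\circ$. So $(q^\circ,w,s)$ is tight by~\eqref{eq:tighten}, and $(q,s,w)$ is tight by~(1).
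\end{proof}

Let $\Tight(A)$ be the Boolean algebra of all subsets of $A$, with $1=\{e\mid e\le1\}$, with converse taken elementwise, and with
\[
XY=\{r\mid(p,q,r)\text{ is tight for some }p\in X,\ q\in Y\}.
\]

\begin{proposition}\label{prop:embed}
$\Tight(A)$ is a relation algebra. The map $a\mapsto\down a=\{p\mid p\le a\}$ is an embedding of allegories $A\to\Tight(A)$, and it preserves $\top$ if $A$ has a greatest element.
\end{proposition}
\begin{proof}
Composition and converse preserve unions. Lemma~\ref{lem:tight}(1) gives $(XY)^\circ=Y^\circ X^\circ$, and shows that $XY\cap Z=\emptyset$ if and only if $X^\circ Z\cap Y=\emptyset$. Items (3) and (5) give $1X=X$ and $(XY)Z\subseteq X(YZ)$. Taking converses yields $X1=X$ and the opposite inclusion. The map $\down$ is injective and clearly preserves $\cap$, converse, $1$ and $\top$. It preserves composition by item~(2).
\end{proof}

\subsection{Unions}

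The \emph{summands} of a positive term are the union-free terms obtained by choosing one side of each union, and discarding the results that contain $\bot$. Every positive term $u$ provably equals the union of its summands, and each summand is no longer than $u$.

We compare unions by comparing the down-sets of their summands. This technique is used for databases and relations in~\cite{SY,AB}, and for free order-enriched structures in~\cite{BDS}.

\begin{proposition}\label{prop:sum}
For positive terms $u$ and $v$, the following are equivalent:
\begin{enumerate}
\item $\DAll^\top\vdash u\le v$;
\item $\RA\vdash u\le v$;
\item for every summand $u'$ of $u$ there is a summand $v'$ of $v$ with $\All^\top\vdash u'\le v'$.
\end{enumerate}
If $\top$ occurs in neither term, the superscripts $\top$ may be dropped.
\end{proposition}
\begin{proof}
The implications $(3)\Rightarrow(1)\Rightarrow(2)$ are immediate. Assume (2). Let $F$ be the free model of $\All^\top$, and send each letter $r$ to $\down r\in\Tight(F)$. By Proposition~\ref{prop:embed}, the value of a positive term is the union of the down-sets of its summands. Each summand $u'$ of $u$ belongs to the value of $u$, and hence to $\down v'$ for some summand $v'$ of $v$. This is (3). If $\top$ does not occur, the same argument applies to the free model of $\All$.
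\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
All five sets of axioms are finite and sound, so Theorem~\ref{thm:lower} gives the lower bounds. By Proposition~\ref{prop:sum}, a union-free inequation follows from $\RA$ if and only if it follows from $\All^\top$. If it does not contain $\top$, this is also equivalent to following from $\All$. Theorem~\ref{thm:PV} places these problems in $\NP$. For positive terms, condition (3) of Proposition~\ref{prop:sum} has the form ``for every summand of $u$ there are a summand of $v$ and an $\NP$ certificate''. It is therefore in $\Pitwo$.
\end{proof}

\section{Conclusion}

\paragraph{Related work.}
The closest work is that of Pous and Vignudelli~\cite{PV}, whose characterisation provides the upper bound that we match. Guti\'errez~\cite{Gut} had studied the same equational theory by graph rewriting. For a survey of the positive calculus of relations, see~\cite{Pous}.

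That finite sets of axioms are incomplete is classical~\cite{Monk,FS,HM}, and Section~\ref{sec:models} uses tools from that tradition. Passing to a representable ultraproduct goes back to Monk~\cite{Monk}. The embedding in Proposition~\ref{prop:ultra} is standard for algebras of sets of atoms~\cite{Goldblatt}. The step-by-step representation, and the use of sets of colours as labels that restrict later witnesses, follow the rainbow construction of Hirsch and Hodkinson~\cite{HH}. Hodkinson and Mikul\'as~\cite{HM} applied that construction to fragments without complement. A twist around a long cycle also underlies Haiman's lattices~\cite{Haiman}. These works exhibit valid laws that given axioms miss. Here the twist takes values in a free group and is paired with derivations from $\All$ alone, so that one algebra separates all satisfiable formulas from all unsatisfiable ones.

Theorem~\ref{thm:lower} concerns axioms in the signature of relation algebras. It does not apply to richer languages such as tape diagrams~\cite{BDS}, which derive every valid positive equation.

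\paragraph{Conclusion and future work.}
We have determined the complexity of the equational theories of allegories and of distributive allegories, and of the corresponding fragments of Tarski's calculus. Unless $\mathrm P=\NP$, no finite sound extension of the axioms of allegories has a tractable union-free theory, although the theory it approximates is tractable. Our upper bounds cover only the sets of axioms named in Theorem~\ref{thm:exact}. We do not know how complex the union-free theory of an arbitrary finite sound extension can be.

\appendix

\section{Appendix to Section~\ref{sec:upper}}\label{app}

Theorem~\ref{thm:PV} is due to~\cite{PV}. Tight triples give a short proof of it, which we include to keep the paper self-contained.

We use the following standard facts about finite simple graphs~\cite{Diestel}. Graphs without a $K_4$ minor are closed under minors and under gluing along a vertex or an edge. If such a graph has at least two vertices, it has two vertices of degree at most $2$. Call a graph a \emph{frame} if it is chordal and has no $4$-clique. Frames are closed under induced subgraphs, edge contractions, gluing along a vertex or an edge, and adding a vertex whose neighbours form a clique of size at most $2$.

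\subsection{From derivations to homomorphisms}

Narrow graphs are closed under the graph operations. Indeed, $\sk(GH)$ is contained in the result of gluing $\sk G$ and $\sk H$ to the clique on the source, middle vertex and target. The graph $\sk(G\cap H)$ is obtained by gluing along $st$, after contracting $st$ if one of the two graphs has $s=t$. An elementary homomorphism in one argument of an operation induces an elementary homomorphism on the result, since the kernel of the induced map is generated by at most one pair.

Write $u\preceq v$ for $G(v)\rightsquigarrow G(u)$. By the above, $\preceq$ is a preorder for which all operations are monotone. The two sides of the monoid laws, of the laws for converse, and of associativity and commutativity of $\cap$ have isomorphic graphs. We have $u\cap v\preceq u$ and $u\preceq\top$, because the evident maps identify at most $s$ and $t$.

Next, $u\preceq u\cap u$ by induction on $u$. The only case that needs an argument is $u=u_1u_2$. There, identifying the two middle vertices turns $G(u\cap u)$ into $G((u_1\cap u_1)(u_2\cap u_2))$. So $\cap$ is the meet for $\preceq$, and $u(v\cap w)\preceq uv\cap uw$ follows from monotonicity.

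Finally, identifying the target of $w$ with the target of the whole graph turns $G((u\cap wv^\circ)v)$ into $G(u(v\cap v)\cap w)$. Hence $uv\cap w\preceq(u\cap wv^\circ)v$. Terms modulo $\preceq$ thus form a model of $\All^\top$, and $\All^\top\vdash u\le v$ implies $u\preceq v$.

\subsection{From homomorphisms to derivations}

Fix a model $A$ of $\All^\top$. Two elements $e,e'\le1$ are \emph{connected} if $e=\dom p$ and $e'=\cod p$ for some $p$. This is an equivalence relation by Lemma~\ref{lem:tight}(1) and (4).

A \emph{labelling} of a simple graph $L$ gives an element $\lambda(x,y)=\lambda(y,x)^\circ$ of $A$ for all equal or adjacent vertices $x,y$. We require that $\lambda(x,x)=\dom\lambda(x,y)$, and that all the elements $\lambda(x,x)$ are connected. Triples with a repeated vertex are then tight by Lemma~\ref{lem:tight}(3). A labelling is \emph{tight} if all its triangles are tight. It is \emph{solvable} if it extends to a tight labelling of a frame on the same vertices. Restrictions of solvable labellings to subgraphs are solvable.

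\begin{lemma}\label{lem:contract}
Let $\lambda$ be a tight labelling of a frame $L$, and let $xy$ be an edge. Let $L'$ be obtained by deleting $x$ and joining $y$ to all other neighbours $w$ of $x$. The new edges can be labelled so that $L'$ is tight and all triangles $xyw$ are tight. If $\lambda(x,y)\le1$, then $\lambda(y,w)=\lambda(x,w)$.
\end{lemma}
\begin{proof}
The neighbours of $x$ induce a forest. Root the component of $y$ at $y$, and the other components arbitrarily. We define $\lambda(y,w)$ from the roots downwards. It is already defined for the children of $y$. For another root $w$, put $\lambda(y,w)=\lambda(y,x)\lambda(x,w)$ and use Lemma~\ref{lem:tight}(4). If $w$ has a parent $w'\ne y$, then the triangles $xyw'$ and $xw'w$ are tight. Lemma~\ref{lem:tight}(5) provides $\lambda(y,w)$ making $xyw$ and $yw'w$ tight.

Let $yww''$ be a triangle of $L'$ in which $yw$ is new. Then $w''$ is a neighbour of $x$, since otherwise $x,y,w'',w$ is a chordless cycle in $L$. So $ww''$ is an edge of the forest, and the triangle is tight by construction. The last claim is Lemma~\ref{lem:tight}(3).
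\end{proof}

For a vertex $x$ of degree at most $2$ in $L$, let $L^x$ be the minor obtained by deleting $x$ and joining its neighbours. Let $N[x]$ consist of $x$ and its neighbours. We use two observations.
\begin{itemize}
\item[(E1)] A solvable labelling of $L$ extends to a labelling of $L\cup L^x$ that is tight on $N[x]$ and solvable on $L^x$. For degree $2$, apply Lemma~\ref{lem:contract} in a frame, with $y$ a neighbour of $x$ in $L$. For smaller degree, restrict.
\item[(E2)] A labelling of $L\cup L^x$ that is tight on $N[x]$ and solvable on $L^x$ is solvable. Add $x$ to a frame for $L^x$.
\end{itemize}

\begin{lemma}\label{lem:extend}
Let $L\subseteq M$ have the same vertices, and let $M$ have no $K_4$ minor. Every solvable labelling of $L$ extends to a solvable labelling of $M$.
\end{lemma}
\begin{proof}
We use induction on the number of vertices, the case of one vertex being trivial. Let $x$ have degree at most $2$ in $M$. Apply (E1) in $L$, and extend from $L^x$ to $M^x$ by induction. It remains to label the missing edges at $x$. If $x$ is isolated in $L$ but has a neighbour $y$ in $M$, label $xy$ by an element that connects $\lambda(x,x)$ to $\lambda(y,y)$. If $xy$ is now labelled and a second edge $xz$ is not, put $\lambda(x,z)=\lambda(x,y)\lambda(y,z)$. Conclude by Lemma~\ref{lem:tight}(4) and (E2).
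\end{proof}

\begin{lemma}\label{lem:pull}
Let $L$ and $M$ have no $K_4$ minor. Let $f\colon L\to M$ be an elementary map that sends adjacent vertices to equal or adjacent ones. If $\mu$ is a solvable labelling of $M$, then $(x,y)\mapsto\mu(fx,fy)$ is a solvable labelling of $L$.
\end{lemma}
\begin{proof}
We use induction on the number of vertices of $L$. Replace $M$ by the image of $f$. The injective case is trivial, so suppose that $f$ identifies $x$ and $y$ into a vertex $m$.

Suppose that some $z\notin\{x,y\}$ has degree at most $2$ in $L$. Then so does $fz$ in $M$. Apply (E1) to $fz$, the induction hypothesis to $f\colon L^z\to M^{fz}$, and (E2) to $z$.

Otherwise $x$ and $y$ both have degree at most $2$ in $L$. We claim that $m$ has degree at most $2$ in $M$. If not, $M$ has two other vertices of degree at most $2$. Their degrees have dropped under $f$, so both are adjacent to $x$ and to $y$. They are then the only neighbours of $x$ and $y$, and $m$ has degree $2$, a contradiction.

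Apply (E1) to $m$, and take a tightly labelled frame for $M^m$. Add $x$, adjacent to the neighbours of $m$. Then add $y$, adjacent to its neighbours in $L$. Each vertex is attached to a clique of size at most $2$, so the result is a frame containing $L$. Label the new vertices and edges through $f$. Every new triangle is mapped into $N[m]$, and is therefore tight.
\end{proof}

Fix a valuation in $A$. A \emph{solution} of a graph $G$ at $p\in A$ is a solvable labelling $\lambda$ of $\sk G$ such that $\lambda(s,t)=p$, and $\lambda(x,y)\le\sem r$ for every $r$-labelled edge from $x$ to $y$. By Lemma~\ref{lem:pull}, solutions pull back along elementary homomorphisms between narrow graphs.

\begin{lemma}\label{lem:terms}
For a union-free term $u$, we have $p\le\sem u$ if and only if $G(u)$ has a solution at $p$.
\end{lemma}
\begin{proof}
We use induction on $u$. Letters, $1$, $\top$ and converse are immediate.

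Let $u=u_1u_2$, with middle vertex $m$. If $p\le\sem u$, Lemma~\ref{lem:tight}(2) gives a tight triple $(p_1,p_2,p)$ with $p_i\le\sem{u_i}$. Take solutions of $G(u_i)$ at $p_i$. Glue their frames to the clique $\{s,m,t\}$, labelled by this triple. The labels agree by Lemma~\ref{lem:tight}(1), and by Lemma~\ref{lem:tight}(3) if $s=m$ or $m=t$. Conversely, Lemma~\ref{lem:extend} extends a solution of $G(u)$ to the pairs $(s,m)$ and $(m,t)$. By restriction and induction, $p\le\lambda(s,m)\lambda(m,t)\le\sem{u_1}\sem{u_2}$.

Let $u=u_1\cap u_2$. A solution of $G(u)$ pulls back to both graphs $G(u_i)$. Conversely, take solutions of both at $p$. If $s\ne t$ in both graphs, glue the frames along $st$. Otherwise $p\le1$, and $\lambda(s,s)=\lambda(t,t)=p$ in both solutions. Contract $st$ wherever it is present, which preserves the labels by Lemma~\ref{lem:contract}, and glue the frames at the resulting vertex.
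\end{proof}

Now suppose that $G(v)\rightsquigarrow G(u)$. By Lemma~\ref{lem:terms}, $G(u)$ has a solution at $\sem u$. It pulls back to a solution of $G(v)$ at $\sem u$, so $\sem u\le\sem v$. Since the model and the valuation were arbitrary, $\All^\top\vdash u\le v$. This completes the proof of Theorem~\ref{thm:PV}.

\end{document}
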